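# Cross-Composition Lower Bounds By Covering

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short, self-contained proof of the cross-composition theorem of Bodlaender, Jansen, and Kratsch, in the strong form recently obtained by Fomin and Golovach. If an NP-hard language AND- or OR-cross-composes into a parameterized problem that has a polynomial compression, then NP = coNP, and in particular NP ⊆ coNP/poly. A single argument covers both types of composition, as well as the lower bounds on the degree of a polynomial kernel.

We observe that the counting argument of Fortnow and Santhanam applies to any set of instances, whatever their answers, and that a verifier can guess its outcome. Applied to linear subspaces, it lets the verifier eliminate the variables of a circuit one at a time. The proof needs no information theory, no reduction to unique solutions, and no distillation or communication protocol.

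## 1 Introduction

A kernelization shrinks an instance of a parameterized problem, in polynomial time, to an equivalent instance whose size depends only on the parameter. The standard evidence that this size cannot be polynomial is a *cross-composition*. This is an algorithm that encodes the AND or the OR of many instances of an NP-hard language in one instance with a small parameter.

Bodlaender, Jansen, and Kratsch [2] introduced the notion, extending the compositions of Bodlaender et al. [1]. They proved that an OR-cross-composition excludes polynomial kernels unless NP ⊆ coNP/poly, and that an AND-cross-composition excludes them unless the AND-distillation conjecture fails. The OR case relies on a theorem of Fortnow and Santhanam [7]. Its quantitative version relies on the complementary witness lemma of Dell and van Melkebeek [4]. In the journal version of [2], the AND case also has the consequence NP ⊆ coNP/poly, by a theorem of Drucker [5]. Drucker's proof and its streamlined version by Dell [3] both pass through the statistical distance problem.

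The simplest proof of the complete theorem that we know is due to Fomin and Golovach [6], who also strengthen the conclusion to NP = coNP. They use equal outputs of a compression to certify implications between instances. For OR, such implications prune the search tree of a formula. Their proof for AND has three stages:

1. Prune the search tree of a circuit that has a unique solution.
2. Extend this to polynomially many solutions by a census argument.
3. For circuits with more solutions, use linear hashing and averaging over many auxiliary lists to certify a parity equation that preserves satisfiability.

In work on vertex kernels, Tian, Pan, and Xiao [8] give a variant. They apply the pruning procedure to a canonical description of the affine hull of the solutions. The resulting list of candidates yields either a solution or a safe parity equation.

**Our contribution.** We prove the whole theorem by one argument with two steps.

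The first step is a covering lemma. Every set $X$ of short instances has a small subset $B$ such that, for each $x\in X$, one equality of outputs certifies that if $x$ has the decisive answer, then so does some member of $B$. The decisive answer is YES for OR and NO for AND. The proof is the counting argument of [7], used without any assumption on the answers in $X$.

The second step applies this lemma to all subspaces of each dimension, and only afterwards chooses a parity equation. The equation is checked against the few subspaces in the covers. Considering a smallest relevant subspace then shows that the equation preserves satisfiability.

The earlier uniform proofs for AND must first manufacture a unique solution for the pruning procedure to follow. Ours never needs one, so the pruning procedure, the census, the hashed lists, and the canonical descriptions all disappear. The distinction between AND and OR enters only through two definitions.

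The theorems themselves are known, and several ideas are borrowed. Certifying implications by equal outputs, and the plan of adding one certified parity equation per round, come from [6]. Parity equations as a tool for restricting solution sets go back to Valiant and Vazirani [9]. Choosing the equation against a short list of subspaces is closest to [8]. The new ingredient is the use of guessed covers of all subspaces, together with the resulting certificate (Definition 6).

The simplification concerns the theorem as a whole. For the OR case alone, the count of [7] and the pruning of [6] are already very short, and we do not claim to improve on them. Direct proofs of that case also appear elsewhere, for example in [10, Appendix B].

**Organization.** Section 2 recalls the definitions. Section 3 proves the covering lemma and derives the statement of [2] about arbitrary source languages. Section 4 proves the lower bounds for NP-hard source languages.

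## 2 A review of the cross-composition framework

All strings are over a finite alphabet $\Sigma$ with $|\Sigma|\ge 2$. Compositions and compressions are deterministic. NP-hardness refers to polynomial-time many-one reductions. Asymptotic bounds absorb additive constants. Numbered results of [2] refer to its arXiv version.

### 2.1 Kernelizations and Compressions

**Definition 1** (compression). A *compression of size $h$* for a parameterized problem $\mathcal Q\subseteq\Sigma^*\times\mathbb N$ into a language $L'$ maps $(x,k)$, in time polynomial in $|x|+k$, to a string $z$ such that:

- **"PB":** $|z|\le h(k)$.
- **"EQ":** $z\in L'$ if and only if $(x,k)\in\mathcal Q$.

The compression is *polynomial* if $h$ is a polynomial. Nothing is assumed about $L'$.

A kernelization or generalized kernelization of size $h$ becomes a compression of size $\mathcal O(h)$ when its output is written as a string. It therefore suffices to exclude compressions.

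### 2.2 Compositions and Distillations

**Definition 2** (polynomial equivalence relation [2]). An equivalence relation $\mathcal R$ on $\Sigma^*$ is *polynomial* if it is decidable in polynomial time and the strings of length at most $s$ meet only $s^{\mathcal O(1)}$ of its classes. We call a nonempty tuple of strings *admissible* if all its entries lie in one class.

**Definition 3** (AND/OR-cross-composition [2]). Fix a polynomial equivalence relation. An *OR-cross-composition* of a language $L$ into $\mathcal Q$ is a polynomial-time algorithm that maps each admissible tuple $(x_1,\dots,x_t)$, with entries of length at most $s\ge1$, to an instance $(y,k)$ such that:

- **"PB":** $k$ is bounded by a polynomial in $s+\log t$.
- **"OR":** $(y,k)\in\mathcal Q$ if and only if some $x_i$ is in $L$.

An *AND-cross-composition* satisfies the following in place of "OR":

- **"AND":** $(y,k)\in\mathcal Q$ if and only if every $x_i$ is in $L$.

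A cross-composition *of cost $f(t)$* satisfies the following in place of "PB":

- **"CB":** $k\le f(t)\cdot s^{\mathcal O(1)}$, up to a constant factor.

Since $s+\log t\le s(1+\log t)$, an ordinary cross-composition has cost $t^{o(1)}$.

**Definition 4** (weak AND/OR-distillation [1, 7]). A *weak AND-distillation* of $L$ is a polynomial-time algorithm that maps any list of strings of length at most $s$ to one string of length $s^{\mathcal O(1)}$. The output must belong to some fixed language exactly when all the inputs belong to $L$. A *weak OR-distillation* is defined with "some input" in place of "all the inputs".

The AND- and OR-distillation conjectures [1] assert that no NP-hard language has a distillation of the respective type. Distillations occur only in Remark 2.

## 3 Covering

Until the end of the proof of Theorem 2 we work under the following hypothesis.

> **Hypothesis (H).** For some reals $d,\varepsilon>0$, the language $L$ has an AND- or OR-cross-composition of cost $t^{1/d+o(1)}$ into $\mathcal Q$, and $\mathcal Q$ has a compression of size $\mathcal O(k^{d-\varepsilon})$ into a language $L'$.

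Decreasing $\varepsilon$ if necessary, we assume $\varepsilon<d$. For an admissible tuple $a$, let $F(a)$ be the string obtained by composing and then compressing. The map $F$ is computable in polynomial time.

### 3.1 Links

Call a string $x$ *decisive* if $x\in L$ in the OR case, and if $x\notin L$ in the AND case. In either case, whether $F(a)\in L'$ determines whether $a$ has a decisive entry.

**Definition 5** (link). A *link* from a string $x$ to a set of strings $B$ is a pair $(a,b)$ of admissible tuples such that $x$ is an entry of $a$, all entries of $b$ lie in $B$, and $F(a)=F(b)$. We allow $a=b$.

A link can be checked in polynomial time, without any knowledge of $L$ or $L'$. The definition gives the following at once.

**Observation 1.** If a decisive string has a link to $B$, then $B$ contains a decisive string.

### 3.2 The Covering Lemma

**Lemma 1** (covering lemma). *There is a polynomial $p$ with the following property. Every set $X$ of strings of length at most $s\ge1$ has a subset $B$ with $|B|\le p(s)$ such that each $x\in X$ has a link to $B$ of size at most $p(s)$.*

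*Proof.* We first choose a tuple length $t$. The cost is $\mathcal O(t^{1/d+\varepsilon/d^2})$, and
$$\left(\frac1d+\frac{\varepsilon}{d^2}\right)(d-\varepsilon)=1-\delta,\qquad\text{where }\delta:=\frac{\varepsilon^2}{d^2}.$$
So for some integer constant $c\ge 1$, the value of $F$ on a $t$-tuple over $X$ has length at most $\ell:=cs^ct^{1-\delta}$. There are at most $2^{|\Sigma|\ell}$ strings of length at most $\ell$. Take $t:=(|\Sigma|cs^c)^{\lceil1/\delta\rceil}$, which is polynomial in $s$. Then $|\Sigma|\ell\le t$, so $F$ takes at most $2^t$ values on these tuples.

There are only polynomially many equivalence classes, so we may cover each class separately. Assume therefore that $X$ lies in one class. Start with $B:=\emptyset$ and $U:=X$, and repeat the following step while $U\neq\emptyset$.

By the pigeonhole principle, $F$ is constant on some set $\Phi\subseteq U^t$ with $|\Phi|\ge(|U|/2)^t$. Let $V$ be the set of strings that occur in tuples of $\Phi$. Since $\Phi\subseteq V^t$, we have $|V|\ge|U|/2$. Pick any $b\in\Phi$ and add its entries to $B$. Every $x\in V$ occurs in some $a\in\Phi$, and $(a,b)$ is a link from $x$ to $B$. Remove $V$ from $U$.

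Each step at least halves $U$, so there are $\mathcal O(s)$ steps. Each step adds at most $t$ strings to $B$, and each link consists of $2t$ strings of length at most $s$. □

Applying the lemma to the NO-instances gives the first assertion of [2, Theorem 6].

**Theorem 1.** *If (H) holds with an OR-cross-composition, then $L\in\mathrm{coNP/poly}$.*

*Proof.* Let $X$ be the set of strings of length $s$ outside $L$, and take the set $B$ of Lemma 1 as advice. Every $x\in X$ has a short link to $B$. Since $B$ has no decisive member, Observation 1 shows that no $x\in L$ has a link to $B$. Hence links certify non-membership in $L$. □

## 4 The lower bounds

We now assume also that $L$ is NP-hard, and show how to certify that a Boolean circuit is unsatisfiable.

### 4.1 Circuit preliminaries

Let $\varphi$ be a circuit with $n\le|\varphi|$ inputs, and let $W\subseteq\mathbb F_2^n$ be its set of solutions. All matrices are over $\mathbb F_2$ and have $n$ columns. The *empty matrix* has no rows, and its kernel is $\mathbb F_2^n$. For a row vector $\lambda$, we write $(M;\lambda)$ for the matrix $M$ with the row $\lambda$ appended.

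Call a matrix $M$ *live* if
$$W\cap\ker M\neq\emptyset\quad\text{(OR case)},\qquad\qquad W\subseteq\ker M\quad\text{(AND case)}.$$
Given $(\varphi,M)$, deciding whether $W\cap\ker M\ne\emptyset$ is in NP, and so is deciding whether $W\not\subseteq\ker M$. Reduce the first problem to $L$ in the OR case, and the second in the AND case. This gives a string $x_M$, computable from $(\varphi,M)$ in polynomial time, such that
$$x_M\text{ is decisive}\iff M\text{ is live}.\tag{1}$$

The next observation is immediate for both meanings of "live". After it, the two cases need no further distinction.

**Observation 2.** Suppose that $W\neq\emptyset$ and $\lambda w=0$ for all $w\in W$. Then:

- the empty matrix is live;
- the kernel of every live matrix contains a solution;
- if $M$ is live, then so is $(M;\lambda)$.

### 4.2 Certifying a parity equation

The following certificate shows that the equation $\lambda w=1$ can be imposed without destroying satisfiability.

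**Definition 6** (certificate). A *certificate for $(\varphi,\lambda)$* consists of a finite set $\mathcal M$ of matrices that contains the empty matrix, together with one of the following items for each $M\in\mathcal M$:

- **"LIST":** A list of all vectors in $\ker M$, none of which satisfies $\varphi$.
- **"LINK":** A link from $x_{(M;\lambda)}$ to the set $\{x_N\mid N\in\mathcal M\text{ has more rows than }M\}$.

A certificate can be checked in time polynomial in its size and $|\varphi|$. For a list, one checks that it consists of $2^{n-\operatorname{rank}M}$ distinct vectors of $\ker M$ and evaluates $\varphi$ on each.

**Lemma 2.** *If $\varphi$ is satisfiable and $(\varphi,\lambda)$ has a certificate, then $\varphi$ has a solution $w$ with $\lambda w=1$.*

*Proof.* Suppose not, so that Observation 2 applies. The empty matrix is live, so we can choose a live $M\in\mathcal M$ with the largest number of rows. Its kernel contains a solution, so its item is not a list and must be a link. The matrix $(M;\lambda)$ is live. By (1) and Observation 1, some $N\in\mathcal M$ with more rows than $M$ is live. This contradicts the choice of $M$. □

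**Lemma 3.** *If $\varphi$ is unsatisfiable and $n\ge1$, then for some $\lambda\neq0$ the pair $(\varphi,\lambda)$ has a certificate of size polynomial in $|\varphi|$.*

*Proof.* For $0\le j\le n$, let
$$X_j:=\{x_M\mid M\text{ is a }j\times n\text{ matrix of rank }j\}.$$
All these strings have length polynomial in $|\varphi|$. Let $B_j\subseteq X_j$ be given by Lemma 1. For each string in $B_j$, put into $\mathcal M$ one $j\times n$ matrix of rank $j$ that produces it. Then $|\mathcal M|$ is polynomial in $|\varphi|$. Moreover, $\mathcal M$ contains the empty matrix, because the single string in $X_0$ has a link to $B_0$ and so $B_0\ne\emptyset$.

Now choose a nonzero row vector $\lambda$ uniformly at random. If $M\in\mathcal M$ has $j$ rows, then $\lambda$ lies in its row space with probability
$$\frac{2^j-1}{2^n-1}\le 2^{j-n}=\frac1{|\ker M|}.$$
By linearity of expectation, we can fix $\lambda\neq0$ such that
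$$\sum_{M\in\mathcal M:\ \lambda\in\operatorname{rowspace}(M)}|\ker M|\ \le\ |\mathcal M|.$$

For the matrices in this sum, use "LIST". The lists are valid because $\varphi$ is unsatisfiable, and together they contain at most $|\mathcal M|$ vectors.

For any other $M\in\mathcal M$, say with $j$ rows, the matrix $(M;\lambda)$ has rank $j+1$. Hence $x_{(M;\lambda)}\in X_{j+1}$, and Lemma 1 provides a link of polynomial size to $B_{j+1}$. Use it as the "LINK" item. □

**Remark 1.** The verifier never checks that $B_j$ covers the whole of $X_j$, which may be exponentially large. It checks only the links needed for one $\lambda$. Full coverage matters only in the proof of Lemma 3, where it allows $\lambda$ to be chosen after $\mathcal M$.

### 4.3 Eliminating the variables

**Theorem 2.** *If (H) holds and $L$ is NP-hard, then $\mathrm{NP}=\mathrm{coNP}$. In particular, $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

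*Proof.* We give a nondeterministic algorithm for circuit unsatisfiability. While the current circuit $\varphi$ has an input, do the following:

1. Guess $\lambda\ne0$ and a certificate for $(\varphi,\lambda)$ within the size bound of Lemma 3. Reject if the certificate is invalid.
2. Choose $i$ with $\lambda_i=1$, and substitute $1+\sum_{r\neq i}\lambda_rw_r$ for the input $w_i$.

When no inputs remain, accept if and only if the circuit evaluates to $0$.

If the original circuit has $n$ inputs, there are $n$ rounds, and each adds $\mathcal O(n)$ gates. The algorithm therefore runs in polynomial time.

The solutions of the new circuit in Step 2 correspond to the solutions of $\varphi$ with $\lambda w=1$. An unsatisfiable circuit thus stays unsatisfiable, and by Lemma 3 some sequence of guesses leads to acceptance. By Lemma 2, a satisfiable circuit stays satisfiable after every valid certificate, so it is never accepted.

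Circuit unsatisfiability is coNP-complete, so $\mathrm{coNP}\subseteq\mathrm{NP}$, and the two classes are equal. □

Theorems 1 and 2 contain [2, Theorem 6], and Theorem 2 is [6, Theorem 4]. The exclusion of all polynomial kernels is a special case.

**Corollary 1.** *Suppose that $L$ has an AND- or OR-cross-composition into $\mathcal Q$, either ordinary or of cost $t^{o(1)}$. Suppose also that $\mathcal Q$ has a polynomial kernelization, generalized kernelization, or compression.*

1. *If $L$ is NP-hard, then $\mathrm{NP}=\mathrm{coNP}$, and hence $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*
2. *In the OR case, $L\in\mathrm{coNP/poly}$ whether or not $L$ is NP-hard.*

*Proof.* The problem $\mathcal Q$ has a compression of size $\mathcal O(k^D)$ for some $D\ge1$. Hence (H) holds with $d=D+1$ and $\varepsilon=1$, and Theorems 1 and 2 apply. □

**Remark 2.** For ordinary cross-compositions, [2, Theorems 4 and 5] also conclude that $L$ has a weak distillation of the same type. If $L$ is NP-hard, the corresponding distillation conjecture then fails. Our proof does not use this fact, but we recall the argument of [2] for completeness.

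Given strings of length at most $s$, delete duplicates, so that their number $t$ satisfies $\log t=\mathcal O(s)$. Group them by equivalence class and output the list of the values of $F$ on the groups. This list has $s^{\mathcal O(1)}$ entries, each of length $s^{\mathcal O(1)}$. The AND (respectively OR) of their membership in $L'$ equals the AND (respectively OR) of the membership of the inputs in $L$, as required.

## 5 Conclusions

The cross-composition theorem follows from one covering lemma. When the cover consists of NO-instances and is supplied as advice, the lemma gives the classical statement for OR. When the covers consist of subspaces and are guessed, it gives NP = coNP for AND and OR together. The concrete lower bounds of [2] follow by applying Corollary 1 to the constructions given there.

Observation 1 uses that the composition and the compression are deterministic and exact, as they are in the theorems of [2] and [6]. The argument therefore does not replace [4] for co-nondeterministic protocols, or [3, 5] for randomized compressions. It also does not reprove Drucker's result that an arbitrary AND-compressible language lies in coNP/poly. It would be interesting to know whether that result has a proof by links alone.
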